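\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Three-loop neutrino mass, dark matter and baryon asymmetry\\
without cancellations in the electron electric dipole moment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We discuss the TeV scale model of Aoki, Kanemura and Seto for neutrino mass,
dark matter and baryon asymmetry. Its known CP violating versions satisfy the
limit on the electron electric dipole moment through a cancellation between
unrelated phases. We construct a version, with the original particle content,
that needs no such cancellation because the right-handed electron has no new
interaction. Yukawa couplings that reproduce the oscillation data for either
mass ordering are given in closed form, and their size is controlled by
two-sided bounds which we prove for the three-loop integrals. The new sector
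can be added to a known scenario of electroweak baryogenesis with a negligible
change of the one-loop potential. We also compute a two-loop amplitude for
neutrinoless double beta decay. It can exceed light neutrino exchange by two
orders of magnitude in the earlier versions, and it is absent in the new one.
\end{abstract}

\section{Introduction}

Neutrino oscillation, dark matter (DM) and the baryon asymmetry of the Universe
(BAU) each call for physics beyond the Standard Model (SM). Building on the
radiative mass models of Refs.~\cite{zee,knt}, Aoki, Kanemura and Seto (AKS)
proposed to explain all three at the TeV scale~\cite{aks}. Their model has two
Higgs doublets and a $Z_2$-odd sector made of a charged scalar, a real scalar
and right-handed (RH) neutrinos. Neutrino masses arise at three loops, the real
scalar is the DM, and the electroweak phase transition (EWPT) is strongly first
order. CP violation was left out of their analysis.

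Later work has shown where the difficulties lie. Lepton flavor violation (LFV)
and perturbativity leave only narrow regions of the original
model~\cite{aky,chrv}. Aoki, Enomoto and Kanemura obtained the observed BAU in
an extension with flavor-aligned Yukawa couplings~\cite{aek}. There the
electric dipole moment (EDM) of the electron is kept small by a cancellation
among Barr--Zee diagrams. Enomoto, Kanemura and Taniguchi returned to the
original Yukawa structure and cancelled the Higgs contribution to the EDM
against one from the $Z_2$-odd sector~\cite{ekt}. Both works use three RH
neutrinos.

In the two Higgs doublet model (THDM) alone, Aiko, Endo, Kanemura and Mura have
shown that baryogenesis needs no cancellation if the second doublet couples
only to the top quark~\cite{aekm}. This cannot be used in the above versions of
the AKS model. In all of them the electron row of the neutrino mass matrix is
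proportional to the coupling $\rho_{ee}$ of the second doublet to the electron,
so that $\rho_{ee}=0$ leaves $\nu_e$ massless and unmixed.

We remove this obstruction by connecting $\nu_e$ to the loop through $\tau_R$.
The ingredients have precedents. Off-diagonal couplings of a second doublet are
used in the general Zee model~\cite{genzee}, and the RH neutrinos of the model
of Ref.~\cite{knt} were decoupled from the electron in Ref.~\cite{chrv}. Our
results are the following (see also Table~\ref{tab}):
(a)~two RH neutrinos reproduce the oscillation data for either ordering, with
no cancellation in the EDM or in any LFV amplitude;
(b)~the sum of the three-loop diagrams, on which Refs.~\cite{aks} and
\cite{aek} disagree, is bounded analytically from both sides;
(c)~the earlier versions have a two-loop amplitude for neutrinoless double beta
($0\nu\beta\beta$) decay which, to our knowledge, has not been computed before.
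It excludes the original benchmark unless the extra neutral Higgs bosons are
almost degenerate.

We first define the model and derive its basic properties, and then turn to its
phenomenology. The BAU and the relic abundance are not recomputed. We show how
they reduce to published calculations, and quote the results.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|l}
\hline
 & RH neutrinos & $\rho_{ee}$ & $h_e^\alpha$ & electron EDM\\\hline
Ref.~\cite{aks} & 2 & $\neq0$ & $\neq0$ & CP violation neglected\\
Ref.~\cite{aek} & 3 & $\neq0$ & $\neq0$ & Barr--Zee diagrams cancel\\
Ref.~\cite{ekt} & 3 & $\neq0$ & $\neq0$ & Higgs and $Z_2$-odd sectors cancel\\
this work & 2 & $0$ & $0$ & both kinds of diagrams absent\\\hline
\end{tabular}
\caption{Versions of the AKS model.}
\label{tab}
\end{table}

\section{Model}

The $Z_2$-even scalars are two doublets, which we write in the Higgs basis:
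$\langle\Phi_1^0\rangle=v/\sqrt2$ with $v=246$ GeV, and $\Phi_2=(H^+,\phi)^T$
with $\phi=(H+iA)/\sqrt2$. The $Z_2$-odd fields are the singlets $S^\pm$,
$\eta$ and $N_R^\alpha$ ($\alpha=1,2$). The potential is $V=V_H+V_{\rm odd}$,
where
\begin{align}
V_H={}&\frac{\lambda_1}{2}\Big(|\Phi_1|^2-\frac{v^2}{2}\Big)^2
+\mu_2^2|\Phi_2|^2+\frac{\lambda_2}{2}|\Phi_2|^4
+\lambda_3|\Phi_1|^2|\Phi_2|^2
+\big(\lambda_7|\Phi_2|^2\Phi_1^\dagger\Phi_2+{\rm h.c.}\big),\label{VH}\\
V_{\rm odd}={}&m_S^2|S|^2+\frac{\mu_\eta^2}{2}\eta^2
+\frac{\sigma}{2}|\Phi_1|^2\eta^2+\frac{\xi}{2}|S|^2\eta^2
+\frac{\lambda_S}{4}|S|^4+\frac{\lambda_\eta}{4!}\eta^4
+\big(2\kappa\,O\,S^-\eta+{\rm h.c.}\big).\label{Vodd}
\end{align}
Here $O=\Phi_1^Ti\sigma_2\Phi_2=-vH^+/\sqrt2+\cdots$, and $\kappa$ is
normalized as in Ref.~\cite{aks}. All parameters except the complex $\lambda_7$
are non-negative. $V_H$ is the potential of Ref.~\cite{aekm}, with
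$\lambda_4=\lambda_5=\lambda_6=0$ in the usual notation. The state $h$ in
$\Phi_1$ is SM-like, and $H$, $A$ and $H^\pm$ share the mass
$m_\Phi^2=\mu_2^2+\lambda_3v^2/2$.

Among the quarks, $\Phi_2$ has only the top coupling $\rho_{tt}$. In the mass
basis of the charged leptons, the new lepton interactions are
\begin{equation}
-{\cal L}=\rho_{ij}\overline{L}^i\Phi_2e_R^j
+h_i^\alpha\overline{(N_R^\alpha)^c}\,e_R^iS^+
+\frac12m_{N^\alpha}\overline{(N_R^\alpha)^c}N_R^\alpha+{\rm h.c.}
\end{equation}
The earlier versions have a diagonal $\rho$. In the original one,
$|\rho_{ii}|=\sqrt2\,m_{e_i}\tan\beta/v$. We take instead
\begin{equation}
\rho=\begin{pmatrix}0&0&\rho_{e\tau}\\0&\rho_{\mu\mu}&\rho_{\mu\tau}\\
0&\rho_{\tau\mu}&\rho_{\tau\tau}\end{pmatrix},\qquad
(h_i^\alpha)=h_0\begin{pmatrix}0&0\\1&0\\0&1\end{pmatrix},\qquad
m_{N^1}=m_{N^2}=m_N.
\label{texture}
\end{equation}
The equality of the two masses and of the two couplings only shortens the
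formulae.

The zeros are assumptions, as are the alignment in Ref.~\cite{aek} and the
vanishing light fermion couplings in Ref.~\cite{aekm}. Two approximate
symmetries restrict their radiative corrections. The phase rotation of $e_R$ is
broken only by the SM electron Yukawa coupling, so that corrections to
$\rho_{ie}$ and $h_e^\alpha$ are proportional to it. Electron number is broken
only by $\rho_{e\tau}$, so that corrections to $\rho_{e\mu}$ contain
$\rho_{e\tau}$ and two further lepton Yukawa couplings.

\section{Neutrino Mass, Dark Matter, and Electroweak Baryogenesis}

The neutrino mass comes from the two three-loop diagrams of Ref.~\cite{aks}.
They differ in how the two $S^\pm$ lines are joined to the two $H^\pm$ lines.
With the charged lepton masses neglected in the propagators, the integrals are
flavor blind. The result of Ref.~\cite{aek} therefore extends to any $\rho$:
\begin{equation}
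M_{ij}=\frac{2\kappa^2v^2}{(16\pi^2)^3}\sum_\alpha
(\rho^*h^\alpha)_i(\rho^*h^\alpha)_j\,m_{N^\alpha}\,(I_1+I_2)_\alpha .
\label{Mgen}
\end{equation}
With Euclidean momenta, $\int_p=\int d^4p/\pi^2$ and $D_X(p)=1/(p^2+m_X^2)$,
\begin{equation}
I_n=\int_{k,l,p}\frac{k\cdot l}{k^2l^2}\,D_{H^\pm}(k)D_{H^\pm}(l)D_N(p)
D_S(p+k)D_S(p+l)D_\eta(q_n),
\end{equation}
where $q_1=p$ and $q_2=p+k+l$. The functions $F_n$ of Ref.~\cite{aek} are
$4I_n$. The original work set $I_2=I_1$, whereas Ref.~\cite{aek} found
numerically that $I_2$ is much smaller. Since the integrand of $I_2$ changes
sign, we have to exclude a cancellation in the sum. We show that, for all
masses,
\begin{gather}
\Big(\frac{3\pi^2}{32}\Big)^2\Big[L\Big(\frac{\hat m^2}{m_N^2}\Big)
-\frac{m_\eta^2}{\hat m^2}\Big]\le m_N^2I_1\le
L\Big(\frac{2m_S^2}{m_N^2}\Big),\label{b1}\\
-\frac43\Big(\frac{\pi^2}{6}-1\Big)\le m_N^2I_2\le m_N^2I_1,\label{b2}
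\end{gather}
where $\hat m^2=3m_S^2+\frac32m_{H^\pm}^2$ and
\begin{equation}
L(r)=\int_0^\infty\frac{u\,du}{(u+1)(u+r)^2}=\frac{r-1-\ln r}{(1-r)^2}.
\end{equation}

In $I_1$ the $k$ and $l$ integrals factorize, and each gives $-p_\mu W(p^2)$.
Thus
\begin{align}
I_1&=\int_0^\infty\frac{u^2\,W(u)^2\,du}{(u+m_N^2)(u+m_\eta^2)},\\
W(u)&=\int_0^1\!\!\int_0^1\frac{\gamma(1-\gamma)\,d\gamma\,d\theta}
{\gamma(1-\gamma)u+\gamma m_S^2+(1-\gamma)\theta m_{H^\pm}^2}.
\end{align}
If $m_{H^\pm}$ is dropped, the integrand of $W$ grows and becomes concave in
$\gamma$. Jensen's inequality then gives $W\le1/(u+2m_S^2)$. For the lower
bound, the denominator integrates to $(u+\hat m^2)/6$ and the square root of
the numerator to $\pi/8$. The Cauchy--Schwarz inequality then gives
$W\ge(3\pi^2/32)/(u+\hat m^2)$. Eq.~(\ref{b1}) follows from
$u-m_\eta^2\le u^2/(u+m_\eta^2)\le u$, with $u+m_N^2\ge m_N^2$ used in the term
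proportional to $m_\eta^2$.

For $I_2$ we use Schwinger parameters. We write
$D_{H^\pm}(k)/k^2=\int_0^\infty ds\,g(s)e^{-sk^2}$, where
$g(s)=(1-e^{-sm_{H^\pm}^2})/m_{H^\pm}^2$ lies between $0$ and $s$, and likewise
for $l$ with a parameter $t$. We assign $x,y,z,w$ to $D_N$, $D_S(p+k)$,
$D_S(p+l)$ and $D_\eta$, and set $\Sigma=x+y+z+w$. The Gaussian integrals give
\begin{equation}
I_n=\int d\nu\,\frac{2R_n}{U_n^3},\qquad
U_n=\Sigma st+B_ns+C_nt+\frac{B_nC_n-R_n^2}{\Sigma},
\end{equation}
with the positive measure
$d\nu=g(s)g(t)e^{-xm_N^2-(y+z)m_S^2-wm_\eta^2}\,ds\,dt\,dx\,dy\,dz\,dw$ and
\begin{equation}
\begin{array}{lll}
R_1=yz,&B_1=z(\Sigma-z),&C_1=y(\Sigma-y),\\
R_2=yz-xw,&B_2=(x+y)(z+w),&C_2=(x+z)(y+w).
\end{array}
\end{equation}
The last term of $U_n$ equals $yz(x+w)$ for $n=1$ and $yz(x+w)+xw(y+z)$ for
$n=2$. Let $U_1'$ be $U_1$ with $y\leftrightarrow z$. Comparing coefficients,
we find
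\begin{equation}
U_2=\frac{xU_1+wU_1'}{x+w}+xw(s+t+y+z).
\end{equation}
As $U^{-3}$ is decreasing and convex, this implies
\begin{equation}
\frac{R_2}{U_2^3}\le\frac{yz}{x+w}\Big(\frac{x}{U_1^3}+\frac{w}{U_1'^3}\Big).
\end{equation}
The measure is symmetric under $y\leftrightarrow z$, so that integration gives
$I_2\le I_1$. The formula of Ref.~\cite{aks} is therefore an upper bound on the
loop factor.

To bound $I_2$ from below, we keep only the region $R_2<0$. There we use
$g(s)g(t)\le st$ and drop $m_S$ and $m_\eta$. The $s$ and $t$ integrals are
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{2st\,ds\,dt}{U_2^3}
=\frac{\psi(r)}{\Sigma B_2C_2},\qquad
\psi(r)=\int_0^1\frac{(1-\gamma)\,d\gamma}{1-r\gamma},\qquad
r=\frac{R_2^2}{B_2C_2}\le1 .
\end{equation}
The function $\psi$ is convex with $\psi(0)=1/2$ and $\psi(1)=1$, so that
$\psi\le(1+r)/2$. The integral over $\Sigma$ leaves a factor $1/(xm_N^2)$ on
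the simplex $\Sigma=1$. On the simplex we change variables, with unit Jacobian,
to $X=x+y$, $Y=x+z$ and $n=-R_2=x-XY$. By symmetry we may take $X\le Y$ and
double the result. Then $n=\theta X(1-Y)$ with $0\le\theta\le1$, and
\begin{equation}
B_2C_2=X(1-X)Y(1-Y),\qquad r\le\theta^2,\qquad
\frac nx=\frac{\theta(1-Y)}{Y+\theta(1-Y)}\le1-Y .
\end{equation}
It follows that
\begin{equation}
-m_N^2I_2\le2\int_0^1dY\,\frac{1-Y}{Y}\int_0^Y\frac{dX}{1-X}
\int_0^1d\theta\,\frac{1+\theta^2}{2}=\frac43\Big(\frac{\pi^2}{6}-1\Big),
\end{equation}
which completes the proof of Eq.~(\ref{b2}).

We keep the values $m_S=400$ GeV and $m_N=3$ TeV of Ref.~\cite{aks}. For
$m_{H^\pm}\le500$ GeV and $m_\eta\le62.5$ GeV, Eq.~(\ref{b1}) gives
$1.510<m_N^2I_1<2.551$. The constant in Eq.~(\ref{b2}) is $-0.8599$. Hence
\begin{equation}
0.65<f\equiv m_N^2(I_1+I_2)<5.11 .
\label{f}
\end{equation}

We now solve for the Yukawa couplings. With Eq.~(\ref{texture}),
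Eq.~(\ref{Mgen}) becomes
\begin{equation}
M_{ij}=K\,(\rho^*_{i\mu}\rho^*_{j\mu}+\rho^*_{i\tau}\rho^*_{j\tau}),\qquad
K=\frac{2\kappa^2v^2h_0^2}{(16\pi^2)^3m_N}\,f .
\label{M}
\end{equation}
One neutrino is massless, and we label it $0$. The massive ones are
$(a,b)=(2,3)$ for the normal ordering (NO) and $(1,2)$ for the inverted
ordering (IO). Let $U$ be the mixing matrix, including the Majorana phase, and
put $P_i=\sqrt{m_a}\,U^*_{ia}$ and $Q_i=\sqrt{m_b}\,U^*_{ib}$. The data require
$M_{ij}=P_iP_j+Q_iQ_j$. This is solved by
\begin{equation}
\rho^*_{i\tau}=\frac{P_eP_i+Q_eQ_i}{\sqrt{KM_{ee}}},\qquad
\rho^*_{i\mu}=\frac{P_eQ_i-Q_eP_i}{\sqrt{KM_{ee}}},\qquad
M_{ee}=P_e^2+Q_e^2 .
\label{sol}
\end{equation}
Indeed, the cross terms cancel in Eq.~(\ref{M}), and $\rho_{e\mu}=0$ holds
identically. This is a Casas--Ibarra rotation~\cite{ci} whose angle is fixed by
the texture. From the unitarity of $U$ we obtain
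\begin{gather}
K\sum_i|\rho_{i\tau}|^2=\frac{m_a^2|U_{ea}|^2+m_b^2|U_{eb}|^2}{|M_{ee}|},\qquad
K\sum_i|\rho_{i\mu}|^2=\frac{m_am_b(1-|U_{e0}|^2)}{|M_{ee}|},\label{norms}\\
K|\rho_{e\tau}\rho_{i\tau}|=|M_{ei}|,\qquad
K|\rho_{e\tau}\rho_{\tau\mu}|=\sqrt{m_am_b}\,|U_{\mu0}|,\qquad
K|\rho_{\mu\mu}|^2=\frac{m_am_b|U_{\tau0}|^2}{|M_{ee}|}.\label{prods}
\end{gather}
We use $\sin^2\theta_{12}=0.308$, $\sin^2\theta_{13}=0.022$,
$\Delta m_{21}^2=7.5\times10^{-5}$ eV$^2$ and
$|\Delta m^2_{\rm atm}|=2.5\times10^{-3}$ eV$^2$~\cite{nufit}. As the phases
vary, $|M_{ee}|$ covers $1.5$--$3.7$ meV for NO and $18$--$48$ meV for IO. It
never vanishes, so that the solution always exists. Both quantities in
Eq.~(\ref{norms}) are below $0.14$ eV for all phases and any $\theta_{23}$.

Next we show that the $Z_2$-odd sector creates no deeper vacuum and no new
runaway direction of the tree-level potential, provided that
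\begin{equation}
16\kappa^2\le\lambda_3\,\xi .
\label{stab}
\end{equation}
Put $n_a=|\Phi_a|^2$ and $|\Phi_1^\dagger\Phi_2|=c\sqrt{n_1n_2}$ with
$0\le c\le1$, so that $|O|^2=n_1n_2(1-c^2)$. Completing the square in $|S\eta|$
gives $V_{\rm odd}\ge-\delta|O|^2$ with $\delta=8\kappa^2/\xi$. Let
$V_0\ge\lambda_3n_1n_2$ denote $V_H$ without the $\lambda_7$ term. Then
\begin{equation}
V\ge V_0-2|\lambda_7|\,n_2\sqrt{n_1n_2}\;c-\delta\,n_1n_2(1-c^2).
\end{equation}
If the right-hand side is smallest at $c=1$, its minimum is a value taken by
$V_H$ itself. Otherwise the minimum is at a stationary point $c_*<1$, where it
equals $V_0-\delta n_1n_2(1+c_*^2)\ge(\lambda_3-2\delta)n_1n_2\ge0$. Since
$V_H=0$ in the electroweak vacuum, $\inf V=\inf V_H$.

The EWPT is governed by the neutral components of the doublets, with
$S=\eta=0$. On any such background $O$ vanishes. The $\kappa$ term is then at
least cubic in the fluctuations, and it enters neither the field dependent
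masses nor the one-loop thermal masses. The masses of $S^\pm$ and $N_R^\alpha$
do not depend on the background. The resummed one-loop potential thus differs
from that of Ref.~\cite{aekm} only through $\sigma$ and $\rho_{ij}$. Both are
of order $10^{-3}$ or less in our scenario, while the transition is driven by
$\lambda_3\ge3$. The bubble profile and the CP violating source of the top
quark are unchanged to this accuracy.

The lepton sources are suppressed by
$y_\tau|\rho_{ij}|/(y_t|\rho_{tt}|)$~\cite{aekm}, which is below $10^{-3}$ for
$|\rho_{tt}|\ge0.1$. In the transport equations we neglect $S^\pm$, whose mass
is several times the transition temperature. In this approximation the BAU is
that of Ref.~\cite{aekm}. That work scans $m_\Phi=200$--$500$ GeV,
$0\le\mu_2\le m_\Phi$, $0\le\lambda_2\le1$, $|\lambda_7|\le1$ and
$|\rho_{tt}|\le0.5$ with the semiclassical method. It finds that
${\rm Im}(\lambda_7\rho_{tt})$ can generate the observed BAU within the current
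EDM limits.

The DM candidate is $\eta$, with $m_\eta^2=\mu_\eta^2+\sigma v^2/2$. For
$m_\eta\simeq m_h/2$ the other new particles are too heavy to appear in final
states or to coannihilate. At tree level, annihilation and scattering on nuclei
proceed by $h$ exchange alone, exactly as for the singlet scalar Higgs portal.
That model gives the observed abundance near the resonance~\cite{dimauro}. The
range $60.5~{\rm GeV}<m_\eta<62.5$ GeV passes the direct, indirect and collider
limits collected in Ref.~\cite{singlet}, with $\sigma$ of order $10^{-3}$ or
less. Here $\sigma$ is the renormalized coupling. Loops shift it by about
$\kappa^2/\pi^2$, so that its smallness is an adjustment at the percent level,
as in earlier versions with a light $\eta$.

\section{Phenomenology}

We consider the scenario defined by Eqs.~(\ref{texture}) and (\ref{sol}) with
\begin{equation}
\begin{array}{llll}
\kappa=0.75,&h_0=2,&\xi=3,&\lambda_3\ge3,\\
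m_\Phi=350\mbox{--}500~{\rm GeV},&m_S=400~{\rm GeV},&
m_\eta\simeq62~{\rm GeV},&m_N=3~{\rm TeV}.
\end{array}
\label{scenario}
\end{equation}
The value of $h_0$ is that of the two largest couplings in Set A of
Ref.~\cite{aks}, and Eq.~(\ref{stab}) holds. The mass range includes the
reference values $m_\Phi=350$ GeV and $\mu_2=30$ GeV of Ref.~\cite{aekm}. The
couplings $\lambda_2$, $\lambda_7$ and $\rho_{tt}$ do not enter the neutrino
mass, and remain free for baryogenesis. From Eqs.~(\ref{f}), (\ref{M}),
(\ref{norms}) and (\ref{prods}), with $|M_{ei}|\le50$ meV,
\begin{equation}
14~{\rm keV}<K<120~{\rm keV},\qquad\sum_i|\rho_{ij}|^2<10^{-5},\qquad
|\rho_{e\tau}\rho_{i\tau}|<3.6\times10^{-6}.
\label{sizes}
\end{equation}
All the $\rho_{ij}$ are thus smaller than the SM tau Yukawa coupling. Below we
use the least favorable value, $K=14$ keV. The scenario has the following
properties.

\medskip\noindent
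(I)~The electron EDM needs no cancellation. The CP violating Barr--Zee diagrams
of Ref.~\cite{aek} require $\rho_{ee}$ or a mixing of $h$ with $H$ and $A$. The
$Z_2$-odd diagrams of Ref.~\cite{ekt} require $h_e^\alpha$. Both sets vanish.
By the two approximate symmetries of Section~2, a diagram with a new coupling
on the electron line carries the factor $m_e|\rho_{e\tau}|^2$. At one loop this
factor is real and gives no EDM. At two loops, with all other couplings and
phases set to unity, we estimate
\begin{equation}
|\delta d_e|\lesssim\frac{e\,m_e|\rho_{e\tau}|^2}{(16\pi^2)^2m_\Phi^2}
\sim10^{-32}\,e\,{\rm cm},
\end{equation}
against the limit $4.1\times10^{-30}\,e\,$cm~\cite{jila}. What remains are the
EDMs induced by the top quark dipole moments, which are computed in
Ref.~\cite{aekm}.

\medskip\noindent
(II)~The $S^\pm$--$N_R$ penguins and boxes, which severely restrict the earlier
versions~\cite{aky,chrv}, induce no LFV decay. Each $N_R^\alpha$ couples to a
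single flavor, and neither couples to the electron. The decay $\mu\to e\gamma$
comes from a loop of $\tau$ with $H$ and $A$. If we allow a small splitting
$m_H^2-m_A^2=\lambda_5v^2$, the standard one-loop result~\cite{ost} reads
\begin{equation}
B(\mu\to e\gamma)=\frac{3\alpha_{\rm em}}{64\pi G_F^2m_\Phi^4}
\left|\frac{\rho_{e\tau}\rho^*_{\mu\tau}}{3}
-\rho_{e\tau}\rho_{\tau\mu}\frac{m_\tau}{m_\mu}\frac{\lambda_5v^2}{m_\Phi^2}
\Big(\ln\frac{m_\Phi^2}{m_\tau^2}-\frac52\Big)\right|^2 .
\end{equation}
Both products of couplings are fixed by Eq.~(\ref{prods}). For $\lambda_5=0$ we
find $B(\mu\to e\gamma)<10^{-16}$ for either ordering, while the limit is
$1.5\times10^{-13}$~\cite{meg}. With $|U_{\mu1}|\le0.51$ and
$|U_{\mu3}|\le0.78$, the second term alone gives at most
$1.4\times10^{-13}\lambda_5^2$ for NO and $1.9\times10^{-12}\lambda_5^2$ for
IO. A splitting of radiative size, $|\lambda_5|\lesssim0.1$, is therefore
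harmless.

\medskip\noindent
(III)~The other LFV rates are also small. In the leading logarithm, the photon
penguin couples $\overline{e_L}\gamma_\mu\mu_L$ to the electromagnetic current
with the strength
$\alpha_{\rm em}|\rho_{e\tau}\rho_{\mu\tau}|\ln(m_\Phi^2/m_\tau^2)/(12\pi m_\Phi^2)$.
This gives $B(\mu\to3e)\lesssim10^{-17}$ and, with the overlap integrals of
Ref.~\cite{kko}, a $\mu$--$e$ conversion ratio in gold of at most about
$2\times10^{-16}$. Tree-level exchange gives
$B(\tau\to3\ell)\lesssim10^{-12}$. By rescaling the top loop amplitude of
Ref.~\cite{hkz} we estimate $B(\tau\to\ell\gamma)\lesssim10^{-9}$ for
$|\rho_{tt}|\le0.5$. All of these are well below the limits~\cite{pdg}.

\medskip\noindent
(IV)~The decay $0\nu\beta\beta$ separates this scenario from the earlier ones.
Whenever $h_e^\alpha\ne0$, the model generates
\begin{equation}
{\cal L}_{\rm eff}=\frac{g^2}{4\Lambda}\,\overline{e_R^c}\,e_R\,
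W^+_\mu W^{+\mu}+{\rm h.c.},
\label{op}
\end{equation}
which, unlike $M_{ee}$, contains no factor $\rho_{ee}^2$. This operator is
known to dominate in related models~\cite{eeWW}. We compute it for a general
THDM potential, at zero external momenta and without light fermion Yukawa
couplings.

The two electrons attach to a closed $Z_2$-odd line $N_R$--$S$--$\eta$--$S$,
which carries two insertions of $O$. In the Higgs basis $H^\pm$ mixes with
neither $W^\pm$ nor the Nambu--Goldstone boson. Hence $O$ has no tree-level
expectation value in a constant $W^+$ field, and there is no one-loop term. At
two loops the two insertions must be joined by a tree, that is, by the
propagator $\langle H^+H^+\rangle$ in the $W^+$ field. The field equation gives
$H^+(k)=\sqrt2\,g\,(k\cdot W^+)D_{H^\pm}(k)\,\phi(k)$, so that
\begin{equation}
\langle H^+(k)H^+(-k)\rangle=-g^2(k\cdot W^+)^2D_{H^\pm}(k)^2\,\Delta(k^2),
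\qquad\Delta(u)={\bf n}^T(u+{\cal M})^{-1}{\bf n}.
\end{equation}
Here ${\cal M}$ is the squared mass matrix of $(h,H,A)$ and
${\bf n}=(0,1,i)^T$. No gauge boson propagates, so that the result is gauge
independent. The $N_R$ line supplies $\frac12(h_e^\alpha)^2m_{N^\alpha}D_N$,
the two $\kappa$ vertices supply $2\kappa^2v^2$, and the angular average
replaces $(k\cdot W^+)^2$ by $k^2\,W^+\!\cdot W^+/4$. Up to an overall sign, we
obtain
\begin{equation}
\frac1\Lambda=\frac{\kappa^2v^2}{(16\pi^2)^2}\sum_\alpha(h_e^\alpha)^2
m_{N^\alpha}J_\alpha,\qquad
J=\int_0^\infty\frac{u^2\,\Delta(u)\,T(u)}{(u+m_{H^\pm}^2)^2}\,du ,
\label{Lam}
\end{equation}
where, with $m_\theta^2=(1-\theta)m_S^2+\theta m_N^2$,
\begin{equation}
T(k^2)=\int_pD_N(p)D_S(p)^2D_\eta(p+k)=\int_0^1\!\!\int_0^1
\frac{(1-\theta)\,d\theta\,d\gamma}
{[m_\theta^2+(1-\gamma)(k^2+m_\eta^2/\gamma)]^2}.
\end{equation}

We need a lower bound on $T$. For $m_N\ge m_S$ and $\epsilon=m_\eta^2/m_S^2$,
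the bracket is at most $[m_\theta^2+(1-\gamma)k^2][1+\epsilon(1-\gamma)/\gamma]$.
Both factors decrease with $\gamma$. Chebyshev's integral inequality in
$\gamma$, followed by the Cauchy--Schwarz inequality in $\theta$ with the
weight $(1-\theta)/m_\theta^4$, gives
\begin{equation}
T(u)\ge\chi\int_0^1\frac{(1-\theta)\,d\theta}{m_\theta^2(m_\theta^2+u)}
\ge\frac{2\chi\,t_0^2}{m_N^2(u+2t_0m_S^2)}
\ge\frac{1.56}{m_N^2(u+2m_S^2)} .
\label{T}
\end{equation}
Here $\chi=(1-\epsilon^2+2\epsilon\ln\epsilon)/(1-\epsilon)^3$ and
$t_0=\psi(1-m_S^2/m_N^2)\le1$. The last step is for $m_S=400$ GeV, $m_N=3$ TeV
and $m_\eta\le62.5$ GeV.

The hadronic part of the amplitude from Eq.~(\ref{op}) is that of heavy
neutrino exchange, with $U_{eN}^2/m_N$ replaced by $1/\Lambda$. The half-life
is then given by $T_{1/2}^{-1}={\cal A}\,|m_p/\Lambda|^2$. The smallest value
for $^{136}$Xe in Ref.~\cite{fgks}, ${\cal A}=4.41\times10^{-10}$ yr$^{-1}$,
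and the limit $T_{1/2}>3.8\times10^{26}$ yr~\cite{kz} imply
\begin{equation}
|1/\Lambda|<2.6\times10^{-9}~{\rm GeV}^{-1},
\label{lim}
\end{equation}
with a hadronic and nuclear uncertainty of a factor of a few.

Set A of Ref.~\cite{aks} has $\sum_\alpha(h_e^\alpha)^2=8$,
$m_H=m_{H^\pm}=100$ GeV, and $\kappa=2.8$ for $\tan\beta=10$. In this case
$\Delta=(u+m_H^2)^{-1}-(u+m_A^2)^{-1}$, which grows with $m_A$. With
$r=m_A^2/m_H^2$, Eq.~(\ref{T}) gives
\begin{equation}
m_N^2m_H^2J\ge1.56\,(r-1)\frac{G(r)-G(32)}{32-r},\qquad
G(r)=\frac{r^2\ln r}{(r-1)^3}-\frac{3r-1}{2(r-1)^2}.
\end{equation}
The amplitude exceeds Eq.~(\ref{lim}) by at least a factor of 5 for
$m_A\ge110$ GeV. For $m_A\ge200$ GeV the factor is at least 45, which means
$T_{1/2}<2\times10^{23}$ yr.

The escape $m_A\simeq m_H$ conflicts with CP violation. In the original model
the only CP violating parameter of the potential is
${\rm Im}\,\tilde\lambda_5$, defined in the basis of the softly broken parity,
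and ${\cal M}_{23}=-\frac12v^2\cos2\beta\,{\rm Im}\,\tilde\lambda_5$~\cite{ekt}.
For ${\cal M}_{12}=0$, which corresponds to $\sin(\beta-\alpha)=1$,
\begin{equation}
{\rm Im}\,\Delta(u)=\frac{v^2\cos2\beta\;{\rm Im}\,\tilde\lambda_5\;
(u+{\cal M}_{11})}{\det(u+{\cal M})}.
\end{equation}
This has a fixed sign. As ${\cal M}_{11}$ is not below the smallest eigenvalue
of ${\cal M}$, cancelling $u+{\cal M}_{11}$ against the corresponding factor of
the determinant gives a lower bound on its modulus. We apply the inequality of
arithmetic and geometric means to the five factors left in the denominator of
Eq.~(\ref{Lam}). If the extra Higgs bosons are not heavier than $m_S$, this
gives
$m_N^2|J|\ge1.56\,v^2|\cos2\beta\,{\rm Im}\,\tilde\lambda_5|/[12(6m_S^2/5)^2]$.
For degenerate RH neutrinos, $\kappa$ and $h_e^\alpha$ drop out of the ratio of
Eqs.~(\ref{Lam}) and (\ref{Mgen}). With Eq.~(\ref{f}) we find
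\begin{equation}
\Big|\frac1\Lambda\Big|=\frac{8\pi^2|M_{ee}|\,|J|}{|\rho_{ee}|^2(I_1+I_2)}
\ge3.8\times10^{-7}\,{\rm GeV}^{-1}\;
\frac{|\cos2\beta\,{\rm Im}\,\tilde\lambda_5|}{\tan^2\beta}\,
\frac{|M_{ee}|}{\rm meV}.
\end{equation}
Light neutrino exchange corresponds to
$|M_{ee}|/(178~{\rm MeV})^2$~\cite{fgks}. For $\tan\beta=10$ and
$|{\rm Im}\,\tilde\lambda_5|=1$, the new amplitude is more than 100 times
larger. Eq.~(\ref{lim}) requires
$\tan\beta>12\,(|\cos2\beta\,{\rm Im}\,\tilde\lambda_5\,M_{ee}|/{\rm meV})^{1/2}$.

For non-degenerate RH neutrinos the terms in Eq.~(\ref{Lam}) can be arranged to
cancel, which is one more condition on the couplings. We have not evaluated
Eq.~(\ref{Lam}) at the benchmark points of Refs.~\cite{aek,ekt}, and do not
claim that they are excluded. In our scenario $h_e^\alpha=0$, and
Eq.~(\ref{Lam}) vanishes for all scalar masses and phases. The rate is then
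fixed by the values of $|M_{ee}|$ given in Section~3.

\medskip\noindent
(V)~At the LHC, $H$ and $A$ are produced by gluon fusion and have rare decays
into $\mu\mu$, $\mu\tau$, $e\tau$ and $\tau\tau$, but not into $ee$ or $e\mu$.
Take $\rho_{tt}$ real by rephasing $\Phi_2$, and let
$\beta_t=(1-4m_t^2/m_\Phi^2)^{1/2}$. At leading order,
$\Gamma_{\mu\mu}/\Gamma_{t\bar t}=|\rho_{\mu\mu}|^2/(3\rho_{tt}^2\beta_t^n)$,
with $n=3$ for $H$ and $n=1$ for $A$. For $m_\Phi=350$--$400$ GeV the cross
section at 13 TeV is about $10\,\rho_{tt}^2$ pb for $H$~\cite{yr4}, and at most
about six times this for $A$. We thus estimate
\begin{equation}
\sigma(pp\to H,A\to\mu^+\mu^-)\lesssim10~{\rm pb}\times|\rho_{\mu\mu}|^2
\Big(\frac{1}{3\beta_t^3}+\frac{2}{\beta_t}\Big).
\end{equation}
At 400 GeV this is below 1 fb for all phases. At 350 GeV it is below 2 fb if
the Majorana phase maximizes $|M_{ee}|$, and below about 8 fb in general. The
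limits are a few fb~\cite{atlas}. Dimuon searches therefore begin to test the
lower end of the range in Eq.~(\ref{scenario}), and they are the reason for
taking $m_\Phi$ above the $t\bar t$ threshold.

\medskip\noindent
(VI)~The large $\lambda_3$ enhances the $hhh$ coupling~\cite{kos}, by about
50\% at one loop for $m_\Phi=350$ GeV and $\mu_2=30$ GeV. Pairs of $S^\pm$
decay through $H^\pm$ into $t\bar tb\bar b$ with missing energy. Since
$h_e^\alpha=0$, the process $e^+e^-\to S^+S^-$ has no $t$-channel $N_R$
exchange. Its angular distribution at a linear collider would distinguish this
scenario from the earlier ones.

\section{Summary}

We have constructed a version of the AKS model in which the RH electron has no
new interaction. Two RH neutrinos reproduce the oscillation data for either
ordering through Eq.~(\ref{sol}), and the bounds (\ref{b1}) and (\ref{b2})
guarantee that the required couplings are small. Neither the electron EDM nor
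any LFV rate relies on a cancellation. The two-loop $0\nu\beta\beta$ amplitude
in Eq.~(\ref{Lam}), which is a new constraint on the earlier versions,
vanishes.

The BAU and the DM abundance are inherited from
Refs.~\cite{aekm,dimauro,singlet} in the approximations stated in Section~3,
and carry the uncertainties of those calculations. The texture in
Eq.~(\ref{texture}) is assumed, and we have not determined the scale up to
which the couplings stay perturbative. The scenario predicts one massless
neutrino, and it can be tested by dilepton resonance searches, by the $hhh$
coupling and by future EDM experiments.

\begin{thebibliography}{99}
\small

\bibitem{zee} A.~Zee, Phys.\ Lett.\ B {\bf 93}, 389 (1980).

\bibitem{knt} L.~M.~Krauss, S.~Nasri and M.~Trodden,
Phys.\ Rev.\ D {\bf 67}, 085002 (2003).

\bibitem{aks} M.~Aoki, S.~Kanemura and O.~Seto, ``An extended Higgs sector for
neutrino mass, dark matter and baryon asymmetry,'' arXiv:0902.3155;
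Phys.\ Rev.\ Lett.\ {\bf 102}, 051805 (2009);
Phys.\ Rev.\ D {\bf 80}, 033007 (2009). Set A is quoted from the first paper.

\bibitem{aky} M.~Aoki, S.~Kanemura and K.~Yagyu,
Phys.\ Lett.\ B {\bf 702}, 355 (2011).

\bibitem{chrv} R.~Cepedello, M.~Hirsch, P.~Rocha-Mor\'an and A.~Vicente,
arXiv:2005.00015.

\bibitem{aek} M.~Aoki, K.~Enomoto and S.~Kanemura,
Phys.\ Rev.\ D {\bf 107}, 115022 (2023), arXiv:2212.14786.

\bibitem{ekt} K.~Enomoto, S.~Kanemura and S.~Taniguchi,
JHEP {\bf 06}, 036 (2025), arXiv:2403.13613. For baryogenesis in this version,
see S.~Taniguchi, talk at Scalars 2025.

\bibitem{aekm} M.~Aiko, M.~Endo, S.~Kanemura and Y.~Mura, arXiv:2504.07705.

\bibitem{genzee} X.~G.~He and S.~K.~Majee, JHEP {\bf 03}, 023 (2012);
J.~Herrero-Garc\'ia, T.~Ohlsson, S.~Riad and J.~Wir\'en,
JHEP {\bf 04}, 130 (2017).

\bibitem{ci} J.~A.~Casas and A.~Ibarra, Nucl.\ Phys.\ B {\bf 618}, 171 (2001).

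\bibitem{nufit} I.~Esteban et al., JHEP {\bf 12}, 216 (2024).

\bibitem{dimauro} M.~Di~Mauro, C.~Arina, N.~Fornengo, J.~Heisig and D.~Massaro,
arXiv:2305.11937.

\bibitem{singlet} ``New constraints on singlet scalar dark matter model with
LZ, invisible Higgs decay and gamma-ray line observations,'' arXiv:2410.21089.

\bibitem{jila} T.~S.~Roussy et al., Science {\bf 381}, 46 (2023).

\bibitem{ost} Y.~Omura, E.~Senaha and K.~Tobe,
Phys.\ Rev.\ D {\bf 94}, 055019 (2016).

\bibitem{meg} MEG II Collaboration, arXiv:2504.15711.

\bibitem{kko} R.~Kitano, M.~Koike and Y.~Okada,
Phys.\ Rev.\ D {\bf 66}, 096002 (2002).

\bibitem{hkz} R.~Harnik, J.~Kopp and J.~Zupan, JHEP {\bf 03}, 026 (2013).

\bibitem{pdg} S.~Navas et al.\ (Particle Data Group),
Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\bibitem{eeWW} F.~del~Aguila, A.~Aparici, S.~Bhattacharya, A.~Santamaria and
J.~Wudka, JHEP {\bf 06}, 146 (2012);
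M.~Gustafsson, J.~M.~No and M.~A.~Rivera,
Phys.\ Rev.\ D {\bf 90}, 013012 (2014);
Z.~Liu and P.~H.~Gu, arXiv:1611.02094.

\bibitem{fgks} A.~Faessler, M.~Gonz\'alez, S.~Kovalenko and F.~\v{S}imkovic,
arXiv:1408.6077, Eq.~(13) and Table~I.

\bibitem{kz} KamLAND-Zen Collaboration, arXiv:2406.11438.

\bibitem{yr4} D.~de~Florian et al.\ (LHC Higgs Cross Section Working Group),
arXiv:1610.07922.

\bibitem{atlas} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 796}, 68 (2019).

\bibitem{kos} S.~Kanemura, Y.~Okada and E.~Senaha,
Phys.\ Lett.\ B {\bf 606}, 361 (2005).

\end{thebibliography}
\end{document}
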